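\documentclass[a4paper,10pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Sym}{\mathbf{S}}
\newcommand{\WB}{\mathbf{B}}
\newcommand{\WD}{\mathbf{D}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\ord}{ord}

\theoremstyle{plain}
\newtheorem{prop}[subsection]{Proposition}

\begin{document}

\title{The Galois Group of the Kuramoto Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Kuramoto model, power flow equations, Galois group, monodromy, spanning tree polynomial,
irreducibility}
\subjclass[2020]{12F10, 14D05, 34C15, 05C31}

\begin{abstract}
The equilibria of the Kuramoto model on a graph, or the flows in a lossless power network, are
algebraic functions of the couplings and of the frequencies. Their number $N$ is known for every
graph. We determine their Galois group for every graph. It is a direct product over the blocks, and
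for a $2$-connected graph it is the symmetric group of degree $N$, unless the graph is bipartite,
when it is the Weyl group of type $D_{N/2}$. In particular only trees can be solved by radicals.

The proof rests on the irreducibility of the Jacobian determinant, and on the recovery of a
degenerate equilibrium from the tangent hyperplane to the branch locus. On a complete graph with at
least five vertices we also find the group for all couplings of rank one, which include Kuramoto's
original model, and for every prescribed vector of frequencies.
\end{abstract}

\maketitle

\section{Introduction}

Let $G=(V,E)$ be a connected simple graph with $n\geq 2$ vertices. Attach a \emph{coupling} $b_e$ to
each edge and a \emph{frequency} $\omega_u$ to each vertex, where $\omega$ belongs to the space
$W\subset\C^V$ of vectors with sum zero. The Kuramoto equations are
\begin{equation}\label{eq:kur}
 \sum_{v:\,uv\in E} b_{uv}\sin(\theta_u-\theta_v)\ =\ \omega_u,\qquad\text{for }u\in V.
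\end{equation}
They are algebraic in $z_u=e^{i\theta_u}$. We regard $z$ as a point of the torus
$T=(\C^*)^V/\C^*$, and call the solutions in $T$ \emph{equilibria}. Thus \eqref{eq:kur} defines a map
\begin{equation*}
 \Phi : T\times\C^E\longrightarrow W\times\C^E,\qquad (z,b)\longmapsto(\omega,b),
\end{equation*}
which is generically finite. We write $N$ for its degree, and $\Gal(G)$ for the Galois group of the
normal closure of $\C(T\times\C^E)$ over $\C(\omega,b)$, viewed as a subgroup of the symmetric group
$\Sym_N$. We will need two more groups. The hyperoctahedral group $\WB_m$ is the centralizer in
$\Sym_{2m}$ of an involution without fixed points, and the Weyl group $\WD_m$ consists of the even
permutations in $\WB_m$.

In \cite{BB} Baillieul and Byrnes bounded the number of isolated equilibria by $\binom{2n-2}{n-1}$,
which is the value of $N$ for the complete graph. Chen, Davis and Mehta \cite{CDM} gave bounds for
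trees and cycles, and Chen, Korchevskaia and Lindberg \cite{CKL} proved that $N$ is always the
normalized volume of the adjacency polytope of $G$. Much less is known about the group, although it
governs the numerical solution of \eqref{eq:kur} by monodromy. That method was applied for
$\omega=0$ by Lindberg, Boston and Lesieutre \cite{LBL}, see also \cite{LZBL}. They proved that the
monodromy is transitive on the nontrivial equilibria, and pointed out the symmetries of the system,
including an additional one for bipartite graphs. Esterov's theorem on general sparse systems
\cite{Est} does not apply, because each $b_e$ occurs in four terms of \eqref{eq:kur}. To our
knowledge the group had not been determined for general graphs.

We will show that $\Gal(G)$ is the direct product of the groups of the blocks of $G$, and that the
group of a $2$-connected graph is $\Sym_N$ or $\WD_{N/2}$, according as the graph has an odd cycle or
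not. So in the bipartite case the group has index $2$ in the one suggested by the symmetry. The
general plan, which combines an irreducibility statement with the search for a transposition, is
that of Harris \cite{Har}. The main point is to prove that no two unrelated pairs of equilibria
collide along the same hypersurface.

The group may become smaller when the parameters are restricted (see \cite{BBBY} for recent work on
restricted monodromy), and the two classical forms of the model are restrictions of this kind. We
treat them in the last two sections, for the complete graph with $n\geq5$. If
$b_{uv}=k_uk_v$ with arbitrary nonzero constants $k_u$, the group is $\Sym_{2^n-2}$. If instead the
couplings vary and $\omega$ is fixed, the group is $\Sym_N$ for every $\omega\neq0$, while for
$\omega=0$ it is the full hyperoctahedral group of the nontrivial equilibria.

\section{Preliminary results}

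We orient the edges arbitrarily, and for $e=(u,v)$ we put
\begin{equation*}
 z_e=z_u/z_v,\qquad s_e=\frac{z_e-z_e^{-1}}{2i},\qquad c_e=\frac{z_e+z_e^{-1}}{2}.
\end{equation*}
The dual of $W$ is the space $W^*$ of vectors $\xi\in\C^V$ modulo constants, and we write
$\xi_e=\xi_u-\xi_v$. Let $\partial:\C^E\to W$ be the transpose of $\xi\mapsto(\xi_e)$. Its kernel is
the space of \emph{flows}. If vectors indexed by edges are multiplied entrywise, \eqref{eq:kur}
becomes $\partial(bs)=\omega$.

For $F\subseteq E$, let $r(F)$ be the size of a maximal forest in $F$. A $2$-connected graph is
understood to have $n\geq3$. Any two of its edges lie on a common cycle, and
\begin{equation}\label{eq:conn}
 r(E_1)+r(E_2)\ \geq\ n
\end{equation}
for every partition of $E$ into two nonempty sets (see \cite[Chap.~4]{Oxl}).

For $w\in\C^E$, the Laplacian $L(w):W^*\to W$ sends $\xi$ to $\partial\big((w_e\xi_e)_e\big)$. By the
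matrix-tree theorem its determinant is
\begin{equation*}
 \Psi(w)\ =\ \sum_{S\text{ spanning tree}}\ \prod_{e\in S}w_e.
\end{equation*}
The differential $d\Psi$ vanishes where the corank is at least $2$. Where the kernel is spanned by
one vector $\xi$, the adjugate of the symmetric matrix $L(w)$ is a nonzero multiple of
$\xi\otimes\xi$, so that
\begin{equation}\label{eq:dpsi}
 d\Psi\ =\ \kappa\sum_e\xi_e^2\,dw_e,\qquad\text{with }\kappa\neq0.
\end{equation}

Differentiating \eqref{eq:kur} gives $d\omega=L(bc)\,d\theta+\partial(s\,db)$. Hence the Jacobian
determinant of $\Phi$ is $J=\Psi(bc)$, which is not identically zero. An equilibrium is
\emph{degenerate} if $J$ vanishes on it. If $\xi$ lies in the kernel of $L(bc)$, every vector in the
image of $d\Phi$ satisfies
\begin{equation}\label{eq:conormal}
 \sum_u\xi_u\,d\omega_u\ =\ \sum_es_e\xi_e\,db_e.
\end{equation}

The word \emph{general} always refers to a nonempty Zariski open set. We use freely the equality of
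Galois group and monodromy group \cite{Har}. When the parameters range over an affine space, this
group is generated by the conjugates of the \emph{local monodromies}, the permutations induced by
small loops around irreducible hypersurfaces at their general points. If no solution escapes to
infinity at such a point, the local monodromy only permutes solutions with the same limit, and it
fixes those whose limit is nondegenerate. At a \emph{fold}, where the covering has the local form
$(x_1,x_2,\dots)\mapsto(x_1^2,x_2,\dots)$, it exchanges the two solutions that meet.

The first proposition controls the solutions at infinity. It is a form of the nondegeneracy behind
the root count of \cite{CKL}.

\begin{prop}\label{prop:finite}
The map $\Phi$ is finite over $W\times(\C^E\setminus\Sigma)$, where $\Sigma$ is a finite union of
proper closed subsets of $\C^E$, each defined by equations that only involve the couplings of some
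bipartite subgraph.
\end{prop}
\begin{proof}
Since $\Phi$ is affine, it suffices to check the valuative criterion of properness. Take a solution
of \eqref{eq:kur} in Laurent series in $t$, with $b$ and $\omega$ regular at $t=0$, and suppose that
$z$ has no limit in $T$. Then $\mu=\max_e|\ord z_e|$ is positive. Let $F$ be the set of edges
attaining the maximum, oriented so that $z_e=a_et^{-\mu}+\cdots$. The order of $z_u$ changes by
$\pm\mu$ along each edge of $F$, so $F$ is bipartite. The coefficient of $t^{-\mu}$ in
\eqref{eq:kur} shows that $(b_e(0)a_e)_{e\in F}$ is a flow on $F$.

Let $T_F$ be the image of $T$ in $(\C^*)^F$. It has dimension $r(F)$, it contains $a$, and it contains
the scalars, as the points $(\lambda^{-\ord z_u})_u$ show. The flows on $F$ form a space of dimension
$|F|-r(F)$. The map sending a flow $\phi$ and a point $a\in T_F$ to $\phi/a$ is therefore defined on a
variety of dimension $|F|$, and it is invariant under scalars. So its image is not dense in $\C^F$,
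and it contains $(b_e(0))_{e\in F}$. There are finitely many oriented subgraphs $F$, and we let
$\Sigma$ be the union of the preimages in $\C^E$ of the closures of these images.
\end{proof}

If $G$ is bipartite, choose $\epsilon_u=\pm1$ according to the side of $u$. The involution
$\iota:z_u\mapsto\epsilon_u/z_u$ sends $z_e$ to $-1/z_e$, so it preserves each $s_e$ and changes the
sign of each $c_e$. It has finitely many fixed points, and it follows that
$\Gal(G)\subseteq\WB_{N/2}$. There are no further symmetries of this kind.

\begin{prop}\label{prop:sines}
Let $G$ be $2$-connected and $z\in T$ general. If $z'\in T$ satisfies $s_e(z')=s_e(z)$ for all $e$,
then $z'=z$, or $G$ is bipartite and $z'=\iota z$.
\end{prop}
\begin{proof}
For each edge, $z'_e$ is either $z_e$ or $-1/z_e$. Let $F$ be the set of edges of the second kind.
Multiplying $z'_e/z_e$ around a cycle $C$ gives $\prod_{e\in C\cap F}(-z_e^{\pm2})=1$. If $C\cap F$
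were a nonempty proper subset of $C$, it would be a forest, and this would be a nontrivial condition
on $z$. As any two edges lie on a cycle, $F$ is empty or equal to $E$. In the second case the same
relation says that every cycle has even length, and $z'=\iota z$.
\end{proof}

\subsection{Systems with an involution}
Given an involution $i\mapsto\bar\imath$ without fixed points on $2m$ letters, we call
\emph{reflection} a permutation $(i\,j)(\bar\imath\,\bar\jmath)$ with $j\neq i,\bar\imath$. A transitive
group generated by transpositions is the symmetric group, and the analogue for reflections is equally
standard.

\begin{prop}\label{prop:refl}
A subgroup of $\WB_m$ that is generated by reflections and transitive on the $2m$ letters is $\WD_m$.
\end{prop}
\begin{proof}
The generators define a connected graph on the $m$ pairs. Using a spanning tree of it we can choose
one letter from each pair, so that the group contains the copy of $\Sym_m$ that permutes the chosen
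letters. By transitivity some generator does not preserve the chosen set. Its product with a suitable
element of $\Sym_m$ is $(i\,\bar\imath)(j\,\bar\jmath)$, and this element generates $\WD_m$ together
with $\Sym_m$. Conversely, reflections are even.
\end{proof}

\begin{prop}\label{prop:pairs}
Consider a family of systems \eqref{eq:kur} preserved by an involution $z_u\mapsto\epsilon_u/z_u$,
with $\epsilon_u=\pm1$. In a local monodromy, the cycles formed by solutions that do not converge to
a fixed point of the involution have an even permutation as their product.
\end{prop}
\begin{proof}
Along a transversal disc the solutions are Puiseux series, and a cycle is a set of conjugate series.
The involution permutes the cycles and preserves their lengths. Suppose that it sends $z$ to a
conjugate series. Then $\ord z_e=-\ord z_e$ for every $e$, so $z$ has a limit in $T$, and this limit
is a fixed point. Hence the cycles in the statement come in pairs of equal length.
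\end{proof}

\section{Case with a cut vertex}

The blocks of a connected graph are its bridges and its maximal $2$-connected subgraphs. A single
edge gives the equation $b\sin\theta=\omega$, with $N=2$ and group $\Sym_2$. The next proposition
therefore reduces the problem to $2$-connected graphs.

\begin{prop}\label{prop:blocks}
The equilibria of $G$ are the tuples of equilibria of its blocks, and $\Gal(G)$ is the direct product
of the groups of the blocks.
\end{prop}
\begin{proof}
Let $G$ be the union of two connected subgraphs $G_1,G_2$ with exactly one common vertex. With the
obvious notation, $T=T_1\times T_2$ and $W=W_1\oplus W_2$, and $\partial$ is the direct sum of the
maps attached to $G_1$ and $G_2$. So $\Phi=\Phi_1\times\Phi_2$, and the two factors have independent
parameters. We conclude by induction on the number of blocks.
\end{proof}

\section{The main result}

\begin{prop}\label{prop:main}
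Let $G$ be $2$-connected. Then
\begin{equation*}
 \Gal(G)\ =\
 \begin{cases}
  \Sym_N & \text{if $G$ is not bipartite,}\\
  \WD_{N/2} & \text{if $G$ is bipartite.}
 \end{cases}
\end{equation*}
For a general fixed $b\in\C^E$, the same group is obtained by varying the frequencies alone.
\end{prop}

\begin{proof}
Let $R\subset T\times\C^E$ be the hypersurface $J=0$. Away from $\Sigma$ the map $\Phi$ is finite, and
it is branched only over $\Phi(R)$. We will compute the local monodromy there.

\subsection{Irreducibility of $J$.}
Suppose that $\Psi=\Psi_1\Psi_2$ with nonconstant factors. Every variable has degree one in $\Psi$, so
the factors involve complementary sets of variables $E_1,E_2$. They are homogeneous, hence every
spanning tree has exactly $\deg\Psi_j$ edges in $E_j$. This gives $r(E_j)=\deg\Psi_j$, which
contradicts \eqref{eq:conn}. So $\Psi$ is irreducible, and the argument is valid over any field.

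It follows that $J=\Psi(bc)$ is irreducible as a polynomial in $b$ over $\C(T)$. Its coefficients are
the products $\prod_{e\in S}c_e$. The prime factors of $c_e$ in the factorial ring $\C[T]$ are
$z_e\pm i$, and different edges have no common factor because $G$ is simple. Every edge is avoided by
some spanning tree, so the coefficients are coprime, and $J$ is irreducible in $\C[T][b]$ by Gauss'
lemma.

The irreducible hypersurface $R$ dominates $T$, because $J$ has positive degree in $b$. It also
dominates $\C^E$, because the coefficients of $J$ are not units. By Proposition \ref{prop:finite} the
closure $\Delta$ of $\Phi(R)$ is then an irreducible hypersurface that dominates $\C^E$, and $\Phi$ is
finite over its general point.

\subsection{The monodromy around $\Delta$.}
The Jacobian vanishes to order one along $R$, so the ramification index is $2$ and a general point
$(z,b)$ of $R$ is a fold. At this point the kernel of $L(bc)$ is spanned by one vector $\xi$, and the
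image of $d\Phi$ is the tangent hyperplane of $\Delta$, whose equation is \eqref{eq:conormal}.

No $\xi_e$ vanishes. Otherwise, by \eqref{eq:dpsi}, the polynomial $(\partial\Psi/\partial w_e)(bc)$
would be divisible by $J$, although it is nonzero and has smaller degree in $b$.

Now let $z,z'$ be degenerate equilibria over the same general point of $\Delta$. Both are general
points of $R$, and the two equations \eqref{eq:conormal} define the same hyperplane. The left hand
sides show that we can take $\xi'=\xi$, and the right hand sides then give $s_e(z')=s_e(z)$ for
every $e$. Since $R$ dominates $T$, Proposition \ref{prop:sines} applies, and $z'$ is $z$ or
$\iota z$.

Thus the local monodromy around $\Delta$ is a transposition if $G$ is not bipartite. If $G$ is
bipartite, there are exactly two folds $z\neq\iota z$, and the local monodromy is a reflection.

Fix now a general $b$, and let $H\subseteq\Gal(G)$ be the monodromy group of the finite map $T\to W$
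obtained from $\Phi$. It is transitive, since $T$ is irreducible. The branch locus is the fibre of
$\Delta$ over $b$. A given proper closed subset of $\Delta$ meets this fibre in dimension less than
$n-2$, so the description above holds at the general point of each component of the branch locus.
Each local monodromy of $T\to W$ is a power of a local monodromy around $\Delta$. Hence $H$ is
generated by transpositions, or by reflections in the bipartite case.

\subsection{Case 1 (with $G$ not bipartite).}
The group $H$ is transitive and generated by transpositions, so $H=\Gal(G)=\Sym_N$.

\subsection{Case 2 (with $G$ bipartite).}
Proposition \ref{prop:refl} gives $H=\WD_{N/2}$, and we know that $\Gal(G)\subseteq\WB_{N/2}$. It
remains to prove that every local monodromy in $W\times\C^E$ is even, including those around the
components of $W\times\Sigma$. The involution $\iota$ has finitely many fixed points in $T$. Each of
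them is an equilibrium only for $(\omega,b)$ in a linear subspace of codimension $n-1\geq2$. So at a
general point of a hypersurface no solution converges to a fixed point, and the local monodromy is
even by Proposition \ref{prop:pairs}.
\end{proof}

It follows that $\Gal(G)$ is solvable exactly when $G$ is a tree. Indeed, for $\omega=0$ and general
$b$ the $2^{n-1}$ points with all $z_e=\pm1$ are nondegenerate equilibria, so $N\geq2^{n-1}$. This
makes the group in Proposition \ref{prop:main} unsolvable, except possibly for the triangle and the
square, and for these $N$ is $6$ and $12$ by \cite{CDM,CKL}. All equilibria are conjugate. Hence as
soon as the network has a cycle, none of them, not even a stable one, can be expressed by radicals in
$b$ and $\omega$.

The proof above used the differentials $db_e$ to recover the equilibrium, and it used the variation
of $\omega$ to stay away from $\Sigma$. It therefore says nothing about a prescribed $b$ or a
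prescribed $\omega$. We do not know the group in those situations for an arbitrary graph. The next two
sections give the answer in the classical cases.

\section{A family of special couplings}

Let $G$ be complete and $b_{uv}=k_uk_v$, where the $k_u$ are fixed nonzero complex numbers. Kuramoto's
original model has all the $k_u$ equal. The reduction to a single unknown used below, and the number
$2^n-2$ of equilibria, can be found in the work of Coss, Hauenstein, Hong and Molzahn \cite{CHHM}.

\begin{prop}\label{prop:rankone}
For $n\geq5$ and all nonzero $k_u$, the Galois group of the equilibria over $\C(\omega)$ is
$\Sym_{2^n-2}$.
\end{prop}

\begin{proof}
Put $A=\sum k_vz_v$ and $A'=\sum k_vz_v^{-1}$, so that $\omega_u=k_u(z_uA'-z_u^{-1}A)/2i$. The
functions $\rho=AA'$ and $y_u=k_u(z_uA'+z_u^{-1}A)/2$ satisfy
\begin{equation}\label{eq:y}
 y_u^2+\omega_u^2\ =\ k_u^2\rho\quad\text{for }u\in V,\qquad\quad \sum_uy_u\ =\ \rho.
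\end{equation}
Conversely, the formula $z_u=(y_u+i\omega_u)/k_u$ identifies the solutions of \eqref{eq:y} having
$\rho\neq0$ with the equilibria having $AA'\neq0$.

After eliminating $\rho$, the leading forms of \eqref{eq:y} are the $y_u^2$. So its solutions form a
finite covering of $W$ of degree $2^n$, with Jacobian proportional to
\begin{equation}\label{eq:jacy}
 2\prod_uy_u-\sum_uk_u^2\prod_{v\neq u}y_v.
\end{equation}
For general $\omega$ the only solutions with $\rho=0$ are $y=\pm i\omega$. They are simple and fixed by
the monodromy. The other $2^n-2$ solutions are the equilibria, and they are permuted transitively
because $T$ is irreducible. It is therefore enough to show that every local monodromy of \eqref{eq:y}
is trivial or a transposition.

Let $D\subset W$ be an irreducible hypersurface, and consider a solution annihilating \eqref{eq:jacy}
over a general point of $D$. Near that point it varies analytically along $D$.

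We first check that no $y_u$ vanishes. If $y_u=0$, then \eqref{eq:jacy} gives $y_v=0$ for some
$v\neq u$. Hence $\rho=\omega_u^2/k_u^2=\omega_v^2/k_v^2$, and $D$ is a linear hyperplane. On it $\rho$
is homogeneous of degree $2$ and each $y_w$ is homogeneous of degree $1$, so $\sum y_w=\rho$ forces
$\rho=0$. Then $\omega_u=\omega_v=0$ on $D$, which is impossible for a hypersurface.

We can thus solve locally for $y_u=\sqrt{k_u^2\rho-\omega_u^2}$, and we are left with the equation
$h(\rho,\omega)=\rho-\sum y_u=0$. Putting $t_u=\omega_u/y_u$, we have
\begin{equation*}
 h_{\omega_u}=t_u,\qquad h_\rho=1-\frac12\sum_u\frac{k_u^2}{y_u},\qquad
 h_{\rho\omega_u}=-\frac{k_u^2\omega_u}{2y_u^3},\qquad
 h_{\rho\rho}=\frac14\sum_u\frac{k_u^4}{y_u^3},
\end{equation*}
and our solution satisfies $h=h_\rho=0$ along $D$.

\subsection{Case 1 (with $\rho=0$).}
Here $y_u=\pm i\omega_u$ for each $u$, and $h_\rho=0$ shows that $D$ is not a cone. So a homogeneous
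rational function that vanishes on $D$ vanishes on $W$. Applied to $\sum y_u$, this shows that all the
signs are equal. Applied to $\sum k_u^4\omega_u^{-3}$, which is not zero on $W$, it shows that
$h_{\rho\rho}\neq0$. Thus exactly two solutions meet at our point, and one of them is $y=\pm i\omega$.
The local monodromy fixes both.

\subsection{Case 2 (with $\rho\neq0$).}
As $\omega$ moves in $D$, the point $z$ sweeps out a hypersurface of $T$ on which \eqref{eq:jacy}
vanishes. We claim that the $t_u$ are distinct. From $z_u^2=\rho(1+it_u)/(1-it_u)$ we see that
otherwise this hypersurface would be $z_u=z_v$ or $z_u=-z_v$, for some $u\neq v$. Each of these
contains a point with all $z_w=\pm1$ and $A\neq0$. At such a point $y_w=k_wz_wA$ and $h_\rho=1/2$, so
\eqref{eq:jacy} does not vanish, and the claim follows.

Differentiating $h=0$ along $D$ gives $\sum t_u\,d\omega_u=0$. Hence the vectors of $\C^V$ that
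annihilate the tangent space of $D$ are those of the form $(\alpha t_u+\beta)_u$.

If $h_{\rho\rho}$ vanished, differentiating $h_\rho=0$ would show that the vector with entries
$k_u^2\omega_u/y_u^3=t_u(1+t_u^2)/\rho$ has this form. The $n$ distinct numbers $t_u$ would then be
roots of a cubic. So $h_{\rho\rho}\neq0$, and only two solutions meet at our point.

Finally let $(\rho',y')$ be any degenerate solution with $\rho'\neq0$ over the same point. Then
$t'_u=\alpha t_u+\beta$ with $\alpha\neq0$. Since $\omega_u^2/k_u^2=\rho t_u^2/(1+t_u^2)$, and likewise
for the second solution, the polynomial
\begin{equation*}
 \rho X^2\big(1+(\alpha X+\beta)^2\big)-\rho'(\alpha X+\beta)^2(1+X^2)
\end{equation*}
vanishes at the $n\geq5$ points $t_u$. So it is zero, which gives $\beta=0$, $\rho'=\rho$ and
$\alpha=\pm1$. The hypersurface $D$ is not a hyperplane $\omega_u=0$, because $t$ takes more than two
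values. Hence $y'=\alpha y$, and summing the entries we get $\alpha=1$. So at most one point falls
under Case 2, and the local monodromy moves at most two solutions.
\end{proof}

\section{Prescribed frequencies on the complete graph}

Let $G$ again be complete, so that $N=\binom{2n-2}{n-1}$. We now fix $\omega\in W$ and let $b$ vary.
For $\omega=0$, the case of identical oscillators studied in \cite{LBL,LZBL}, the $2^{n-1}$ points with
all $z_e=\pm1$ are equilibria for every $b$. We call them \emph{trivial}. The others are paired by
$z\mapsto z^{-1}$.

\begin{prop}\label{prop:fixed}
Let $n\geq5$. For every $\omega\neq0$ the Galois group of the equilibria over $\C(b)$ is $\Sym_N$. For
$\omega=0$ the Galois group of the nontrivial equilibria is $\WB_m$, where $2m=N-2^{n-1}$.
\end{prop}

\begin{proof}
Let $T^\circ\subset T$ be the open set where no $s_e$ vanishes, and put
\begin{equation*}
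 Z\ =\ \{(z,b)\in T^\circ\times\C^E:\ \partial(bs)=\omega\}.
\end{equation*}
This is an affine bundle over $T^\circ$, so it is smooth and irreducible of dimension $|E|$. The
solutions $(z,b)$ for which $s_e$ vanishes exactly on a given set $F$ form a variety of dimension at
most $n-1-r(F)+|E|-r(E\setminus F)$. By \eqref{eq:conn} this is less than $|E|$ unless $F$ is empty or
$E$. So for general $b$ every equilibrium lies in $Z$, apart from the trivial ones when $\omega=0$.

\subsection{A dimension estimate.}\label{sub:dim}
For $z,z'\in T^\circ$, let $k(z,z')$ be the dimension of the space of $(\xi,\xi')\in W^*\times W^*$
such that
\begin{equation}\label{eq:par}
 s_e\xi_e\ =\ s'_e\xi'_e\qquad\text{for all }e,
\end{equation}
where $s'=s(z')$. Let $Y\subseteq T^\circ\times T^\circ$ be an irreducible subvariety that dominates
the first factor, and suppose that the general value $k$ of $k(z,z')$ on $Y$ is positive. We claim
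that either $Y$ is one of the two graphs $z'=z^{\pm1}$, or
\begin{equation}\label{eq:est}
 \dim Y+k\ <\ 2(n-1).
\end{equation}

The equations \eqref{eq:par} prescribe the direction of $p_u-p_v$ for the points $p_u=(\xi_u,\xi'_u)$
of the plane. Take a general point of $Y$ and a general solution $p$. Points that coincide in $p$
coincide in every solution.

Suppose first that the $p_u$ are collinear. Then $s'_e=\lambda s_e$, with the same $\lambda$, on all
edges that join different points. The solutions are obtained by moving these points freely along a
line, so there are $k+1$ different points. The edges in question form a connected spanning subgraph.
Hence $z$ and $\lambda$ leave finitely many choices for $z'$, and $\dim Y\leq n$. This proves
\eqref{eq:est} for $k\leq n-3$. If $k\geq n-2$ the subgraph contains a triangle. The sines on a
triangle satisfy
\begin{equation*}
 s_1^4+s_2^4+s_3^4-2(s_1^2s_2^2+s_1^2s_3^2+s_2^2s_3^2)+4s_1^2s_2^2s_3^2\ =\ 0,
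\end{equation*}
so $\lambda=\pm1$ and $\dim Y=n-1$. This proves \eqref{eq:est} for $k=n-2$. For $k=n-1$ we have
$s'=\pm s$, and Proposition \ref{prop:sines} gives $z'=z^{\pm1}$.

Suppose now that three of the $p_u$ are not collinear. The directions determine this triangle up to
translation and scaling, and then they determine all the other points, so $k=1$. For a set $I$ of four
vertices, let $D_I(z,z')$ be the determinant of the six equations \eqref{eq:par} on $I$, which have
six unknowns. It is not identically zero on $T\times T$. In fact, for $I=\{1,2,3,4\}$ take $z$
general, $z'_1=z'_2$, $z'_3=z'_4$ and $s'_{13}\neq0$. The equations give $\xi_1=\xi_2$, $\xi_3=\xi_4$
and
\begin{equation*}
 (s_{13}-s_{14}-s_{23}+s_{24})(\xi_1-\xi_3)\ =\ 0,
\end{equation*}
so $\xi$ is constant on $I$, and then so is $\xi'$.

As $n\geq5$, for each vertex $w$ there is such a set $I$ that avoids $w$ and on which $p$ is not
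constant. Then $D_I$ vanishes on $Y$, so $Y$ is not dense. If the closure of $Y$ were a hypersurface,
it would be a component of $D_I=0$, hence invariant under the scalings of $z_w$ and of $z'_w$. This
cannot hold for all $w$. So $Y$ has codimension at least $2$, and the claim is proved.

We record a consequence. \emph{For general $(z,[\xi])\in T\times\PP(W^*)$, the equations
\eqref{eq:par} in $(z',\xi')\in T\times W^*$ imply $z'=z^{\pm1}$.} Indeed $z'$ must lie in $T^\circ$. If
the assertion failed, we would get an irreducible family of triples $(z,z',[\xi])$ of dimension at
least $2n-3$. Its image $Y$ in $T^\circ\times T^\circ$ would satisfy $\dim Y+k-1\geq2n-3$, against
\eqref{eq:est}. In particular the points $[(s_e\xi_e)_e]$ of $\PP(\C^E)$ fill a variety of dimension
$2n-3$.

\subsection{Construction of a fold.}
Consider the linear system in $b$
\begin{equation}\label{eq:lin}
 \partial(bs)=\omega,\qquad L(bc)\,\xi=0.
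\end{equation}
Let $\mathcal I$ be the variety of its solutions $(z,[\xi],b)$ over the open subset of
$T\times\PP(W^*)$ where it has rank $2(n-1)$. We will find a point of $\mathcal I$ at which
\begin{equation}\label{eq:fold}
 \ker L(bc)=\C\xi,\qquad \sum_eb_es_e\xi_e^3\neq0.
\end{equation}
It suffices to do this for $\omega=0$. For another $\omega$ we can add a large multiple of the vector
$b$ so found to any solution of \eqref{eq:lin}.

By the intermediate value theorem there is a real $\alpha$ with $\pi<(n-1)\alpha<3\pi/2$ and
$\tan((n-1)\alpha)=(n-1)\tan\alpha$. Note that $0<\alpha<\pi/2$. Number the vertices from $0$ to $n-1$,
and take $\theta_u=u\alpha$ and $\xi_u=u\tan\alpha$. On the oriented cycle $C=(0,1,\dots,n-1)$ we have
$\xi_e=s_e/c_e$. Put $b_e=1/s_e$ on $C$ and $b_e=0$ elsewhere. Then \eqref{eq:lin} holds, and the
kernel of $L(bc)$ has dimension one, because so does the space of flows on $C$. The sum in
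\eqref{eq:fold} is $\big((n-1)^3-(n-1)\big)\tan^3\alpha\neq0$.

To check the rank, suppose that $s_e\eta_e=c_e\xi_e\eta'_e$ for all $e$, with $\eta,\eta'\in W^*$. The
edges of $C$ give $\eta'=\eta$. An edge joining $u$ to $u+j$ then gives
$(\sin j\alpha-j\tan\alpha\cos j\alpha)\,\eta_e=0$. The coefficient is $2\tan\alpha\sin^2\alpha$ for
$j=2$ and $8\sin^3\alpha$ for $j=3$. These edges connect all the vertices, so $\eta=0$.

Thus $\mathcal I$ is an affine bundle over a dense open subset of $T\times\PP(W^*)$. It is irreducible
of dimension $|E|-1$, and \eqref{eq:fold} holds at its general point. There the kernel of the
differential of $Z\to\C^E$ is spanned by $(d\theta,db)=(\xi,0)$, and by \eqref{eq:dpsi} the derivative
of $J$ in this direction is $-\kappa\sum b_es_e\xi_e^3\neq0$. So the point is a fold of $Z\to\C^E$. The
closure of the image of $\mathcal I$ in $\C^E$ is a hypersurface $D$, and by \eqref{eq:conormal} its
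tangent hyperplane is $\sum s_e\xi_e\,db_e=0$.

It also follows that $J$ is not identically zero on $Z$. So for general $b$ all equilibria are
nondegenerate, and by Proposition \ref{prop:finite} there are $N$ of them.

\subsection{The monodromy around $D$.}
No $s_e\xi_e$ vanishes at the general point of $\mathcal I$, so the equation of $D$ involves every
coupling. As $G$ is not bipartite, $D$ is not contained in $\Sigma$, and no solution escapes to infinity
over its general point.

Let $z'$ be a degenerate equilibrium over that point, and $\xi'\neq0$ a vector in the corresponding
kernel. Since $z'$ varies analytically along $D$, \eqref{eq:conormal} shows that
$s'_e\xi'_e=\lambda s_e\xi_e$ for all $e$ and some $\lambda$.

Suppose that $\lambda=0$. The edges with $\xi'_e\neq0$ form a connected spanning subgraph, and
$z'_e=\pm1$ on them, so $z'$ is trivial. Then $D$ is the irreducible hypersurface $\Psi(bc')=0$, with
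constants $c'_e=\pm1$. By \eqref{eq:dpsi} its tangent hyperplanes depend on at most $n-2$ parameters.
But we saw in \ref{sub:dim} that they depend on $2n-3$ parameters, a contradiction.

So $\lambda\neq0$, and \ref{sub:dim} gives $z'=z^{\pm1}$. The point $z^{-1}$ is an equilibrium for the
frequencies $-\omega$. Hence the local monodromy around $D$ is a transposition if $\omega\neq0$, and a
reflection if $\omega=0$.

\subsection{Conclusion.}
The orbits of the group on ordered pairs of equilibria in $Z$ correspond to the components of
$Z\times_{\C^E}Z$ that dominate $\C^E$. Such a component has dimension $|E|$. Let $Y$ be the closure of
its image in $T^\circ\times T^\circ$, which dominates the first factor, and let $k$ be as in
\ref{sub:dim}. The linear system $\partial(bs)=\partial(bs')=\omega$ in $b$ has rank $2(n-1)-k$, so
$\dim Y+k\geq2(n-1)$. By \ref{sub:dim}, either $z'=z^{\pm1}$ on the component, or $k=0$. The solutions
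$(z,z',b)$ with $k(z,z')=0$ form an affine bundle over an open subset of $T\times T$, so only one
component has $k=0$.

If $\omega\neq0$ the group is therefore doubly transitive. It contains a transposition, so it is
$\Sym_N$.

If $\omega=0$ the group lies in $\WB_m$, and it is transitive on the ordered pairs with
$z'\neq z^{\pm1}$. It contains one reflection, hence all of them, hence $\WD_m$. It remains to find an
odd permutation, and we take the local monodromy around $\Psi(b)=0$. This irreducible hypersurface is
not contained in $\Sigma$, since $\Psi$ involves every coupling.

Over its general point the only degenerate trivial equilibrium is $\theta=0$. Indeed, at any other
trivial equilibrium $c_e$ takes both values $\pm1$. Two edges of opposite signs lie on a common cycle,
so there are two spanning trees that differ by exchanging them, and $\Psi(bc)$ is not proportional to
$\Psi(b)$.

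At $\theta=0$ the kernel of $L(b)$ is spanned by one vector $\xi$. Let $t$ be the parameter on a
transversal line, and $x$ the coordinate of $\theta$ along $\xi$. Eliminate the other coordinates by the
implicit function theorem. The equations are odd in $\theta$, so one equation $x\,g(x^2,t)=0$ remains.
Here $g(0,t)$ is $\Psi$ times a unit, and has a simple zero at $t=0$. The nontrivial equilibria near
$\theta=0$ are then given by $t=\psi(x^2)$, where $\psi(0)=0$, and $\psi\not\equiv0$ because the fibre
over $t=0$ is finite. So they form a single cycle of even length.

The fixed points of $z\mapsto z^{-1}$ are the trivial equilibria. By Proposition \ref{prop:pairs} the
product of the other cycles is even. The local monodromy is thus odd, and the group is $\WB_m$.
\end{proof}

\begin{thebibliography}{CHHM18}

\bibitem[BB82]{BB}
J.~Baillieul and C.~I. Byrnes, \emph{Geometric critical point analysis of lossless power system
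models}, IEEE Trans. Circuits and Systems \textbf{29} (1982), 724--737.

\bibitem[BBBY26]{BBBY}
J.~Barnhart, T.~Brysiewicz, M.~Burr, and T.~Yahl, \emph{Restricted monodromy containing
transpositions}, arXiv:2609.23238.

\bibitem[CDM18]{CDM}
T.~Chen, R.~Davis, and D.~Mehta, \emph{Counting equilibria of the Kuramoto model using birationally
invariant intersection index}, SIAM J. Appl. Algebra Geom. \textbf{2} (2018), 489--507.

\bibitem[CHHM18]{CHHM}
O.~Coss, J.~D. Hauenstein, H.~Hong, and D.~K. Molzahn, \emph{Locating and counting equilibria of the
Kuramoto model with rank-one coupling}, SIAM J. Appl. Algebra Geom. \textbf{2} (2018), 45--71.

\bibitem[CKL22]{CKL}
T.~Chen, E.~Korchevskaia, and J.~Lindberg, \emph{On the typical and atypical solutions to the Kuramoto
equations}, arXiv:2210.00784.

\bibitem[Est19]{Est}
A.~Esterov, \emph{Galois theory for general systems of polynomial equations}, Compos. Math.
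\textbf{155} (2019), 229--245.

\bibitem[Har79]{Har}
J.~Harris, \emph{Galois groups of enumerative problems}, Duke Math. J. \textbf{46} (1979), 685--724.

\bibitem[LBL20]{LBL}
J.~Lindberg, N.~Boston, and B.~C. Lesieutre, \emph{Exploiting symmetry in the power flow equations
using monodromy}, ACM Commun. Comput. Algebra \textbf{54} (2020), 100--104.

\bibitem[LZBL23]{LZBL}
J.~Lindberg, A.~Zachariah, N.~Boston, and B.~C. Lesieutre, \emph{The distribution of the number of real
solutions to the power flow equations}, IEEE Trans. Power Systems \textbf{38} (2023), 1058--1068.

\bibitem[Oxl11]{Oxl}
J.~Oxley, \emph{Matroid theory}, second ed., Oxford University Press, 2011.

\end{thebibliography}

\end{document}
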